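\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm,enumitem,bbm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cU{{\mathcal U}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\def\cI{{\mathcal I}}
\def\cR{{\mathcal R}}
\def\E{{\mathbb E}}
\def\one{{\mathbbm 1}}
\def\Wa{{\mathsf W}}
\def\Cap{C_{\text{fb-csi}}}
\def\nn{\nonumber}

\begin{document}
\title{Finite-State Channels with Feedback and an Informed Encoder: Capacity Without Connectivity and the Optimal Cardinality Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-state channels (FSCs) with feedback whose encoder observes the state causally. Shemuel, Sabag and Permuter expressed the capacity of strongly connected FSCs through Markovian auxiliary random variables, for which no cardinality bound was available. We strengthen their result in two directions. First, we remove the connectivity assumption and characterize the $\varepsilon$-capacity of every FSC, for every initial state distribution and every $\varepsilon\in[0,1)$. Second, we settle the cardinality question. An auxiliary alphabet of size $K$ loses $O(K^{-2/(|\cS|-1)})$ in rate, uniformly in the blocklength, where $|\cS|$ is the number of states. This exponent is optimal: for each $|\cS|\ge2$ and $\gamma>0$, one fixed channel loses $\Omega(K^{-2/(|\cS|-1)-\gamma})$ for all $K$. Thus, the dynamic programming lower bounds always converge to the capacity, but no finite cardinality attains it in general, even for a binary state.
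\end{abstract}

\begin{IEEEkeywords}
cardinality bounds, channels with feedback, dynamic programming, $\varepsilon$-capacity, finite-state channel.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{S}{hannon} showed that an encoder which causally observes an i.i.d. channel state may code over \emph{strategies}, that is, maps from states to inputs \cite{Shannon}. Shemuel, Sabag and Permuter \cite{SSP} extended this idea to finite-state channels (FSCs) with feedback, a model that contains unifilar channels, energy harvesting and look-ahead access to the state. For strongly connected FSCs they gave two capacity expressions. One is the directed information (DI) from the strategies to the outputs. The other uses auxiliary random variables (RVs) $U_i$ that are Markovian given the past outputs, and it becomes a dynamic program (DP) once the auxiliary alphabet $\cU$ is fixed.

The equivalence of the two expressions is obtained in \cite{SSP} by storing all past strategies in $U_i$. The alphabet then grows with time, and a DP with fixed $|\cU|$ is only known to give a lower bound. A finite alphabet suffices for unifilar channels \cite{Trapdoor} and for channels whose state is a noisy version of the output \cite{NOST}. By a recent converse of Gorle, Ho and Weissman \cite{GHW}, it also suffices for the look-ahead example of \cite{SSP}. For the binary energy-harvesting channel, convergence to the capacity as $|\cU|$ grows was proved in \cite{BEHC}, where the missing general cardinality bound is pointed out again.

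We prove convergence for all strongly connected FSCs and determine its worst-case exponent, which is $2/(|\cS|-1)$. The channels that show optimality also show that an exact cardinality bound does not exist. In addition, we dispense with connectivity. For an arbitrary FSC the DI rate need not be the capacity, and we replace it by a max--min expression over the connected pieces of the channel. This expression holds for every permitted error probability.

The closest precedent for the exponent is channel degrading. Kartowsky and Tal \cite{KT} showed that merging the outputs of a memoryless channel with $q$ inputs into $K$ letters costs $O(K^{-2/(q-1)})$, which matches a lower bound of Tal \cite{Tal} for a sequence of channels. There, a merge is priced by the entropy function. Here it is priced by the value of the whole remaining communication problem, and the lower bound must hold for one finite channel and all input policies. The cost of finite memory has also been studied in partially observed control \cite{KES}. Among our tools are code trees \cite{TM}, the dual form of capacity (see \cite{Duality} for FSCs with feedback), a change of variables in the spirit of Minty \cite{Minty}, and the end components of Markov decision processes \cite{deAlfaro}. Our max--min expression is a controlled analogue of the $\varepsilon$-capacity of mixed channels \cite{Han}.

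Section~\ref{sec:setup} describes the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:comp} bounds the loss due to a finite alphabet, and Section~\ref{sec:example} constructs the channels that show optimality. The coding theorem is proved in Section~\ref{sec:cap}, and Section~\ref{sec:conc} contains closing remarks. Several lemmas are proved in the appendices.

\section{The Communication Setup and Preliminaries}
\label{sec:setup}
\subsection{Notation}
Logarithms are natural, $H_2$ is the binary entropy, and $D(\cdot\|\cdot)$ is the relative entropy. A \emph{belief} is a distribution on $\cS$, and $e_s$ is the belief concentrated on $s$. We put $d=|\cS|-1$ and assume $d\ge1$. The set of strategies is $\cA=\cX^{\cS}$. For laws on $\mathbb R^d$, $\Wa^2(\mu,\nu)$ is the minimum of $\E|B-B'|^2$ over couplings of $B\sim\mu$ and $B'\sim\nu$.

\subsection{The Setting}
An FSC is a kernel $W(y_i,s_i|x_i,s_{i-1})$ on finite alphabets. The initial state has law $P(s_0)$ and is independent of the message $M$, which is uniform on $[1:\lceil e^{nR}\rceil]$. The input $X_i$ is a function of $(M,S_0^{i-1},Y^{i-1})$, and the decoder sees only $Y^n$. Let $P_e^*(n,R)$ be the smallest average error probability. The $\varepsilon$-capacity $\Cap(\varepsilon)$ is the supremum of the rates with $\limsup_nP_e^*(n,R)\le\varepsilon$, and $\Cap=\Cap(0)$. A \emph{control} is any randomized rule that selects $X_i$ from $(S_0^{i-1},X^{i-1},Y^{i-1})$.

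With $A_i\in\cA$ and $X_i=A_i(S_{i-1})$, define
\begin{align}
V_N&=\max_{\{P(a_i|a^{i-1},y^{i-1})\}}\sum_{i=1}^NI(A^i;Y_i|Y^{i-1}),\label{eq:VN}
\end{align}
the maximal DI. With $|\cU|=K$, a constant $U_0$ and $X_i=f(U_i,S_{i-1})$, define
\begin{align}
V_{N,K}&=\max_{f,\ \{P(u_i|u_{i-1},y^{i-1})\}}\sum_{i=1}^NI(U_i,U_{i-1};Y_i|Y^{i-1}),\label{eq:VNK}\\
R_K&=\sup_{f,\ \{P(u_i|u_{i-1},y^{i-1})\}_{i\ge1}}\liminf_{N\to\infty}\frac1N\sum_{i=1}^NI(U_i,U_{i-1};Y_i|Y^{i-1}).\label{eq:RK}
\end{align}
Thus $R_K$ is the best value of the DP of \cite[Th.~4]{SSP} at cardinality $K$. If $A_i=f(U_i,\cdot)$, then $I(U^i;Y_i|Y^{i-1})=I(A^i;Y_i|Y^{i-1})$, so $V_{N,K}\le V_N$.

An FSC is \emph{strongly connected} if every state can be reached from every state with positive probability. We use the following result \cite[Th.~1 and Sec.~VI-A]{SSP}: for such a channel,
\begin{equation}
\Cap=\lim_{N\to\infty}V_N/N,\label{eq:SSP}
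\end{equation}
and this number does not depend on $P(s_0)$. The second expression of \cite[Th.~2]{SSP} is \eqref{eq:VNK} with unrestricted alphabets, in place of $V_N$.

\subsection{End Components}
\begin{definition}[\cite{deAlfaro}]
For $s\in E\subseteq\cS$, let $\cX_E(s)$ be the set of inputs under which the next state lies in $E$ with probability one. A nonempty set $E$ is an \emph{end component} if every $\cX_E(s)$ is nonempty and, using only these inputs, every state of $E$ can be reached from every other with positive probability.
\end{definition}
The union of two intersecting end components is an end component. Hence the maximal ones, which we call \emph{components}, are disjoint. A channel use is \emph{internal} if its state $s$ lies in a component $E$ and its input lies in $\cX_E(s)$. Restrict the channel to $E$, and replace every input outside $\cX_E(s)$ by a fixed member of $\cX_E(s)$. The resulting FSC $W_E$ is strongly connected, and we denote its capacity \eqref{eq:SSP} by $C(E)$.

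For a family $\cF$ of components, let $p(\cF)$ be the supremum, over controls, of the probability that some $S_i$, $i\ge0$, lies in a member of $\cF$.

\begin{lemma}\label{lem:internal}
The expected total number of non-internal channel uses is bounded, uniformly over all controls. In particular, $p(\cF)=1$ when $\cF$ contains all components.
\end{lemma}

\subsection{Code Trees and Duality}
A \emph{code tree} $t$ of length $n$ consists of maps $t_i:\cY^{i-1}\to\cA$, $i\le n$. Let $P_{t,b}$ be the law of $Y^n$ when $S_0\sim b$ and $A_i=t_i(Y^{i-1})$. It is linear in $b$. For a finitely supported law $\mu$ on beliefs, put
\begin{equation}
V_n(\mu)=\max I(B,T;Y^n),\label{eq:Vmu}
\end{equation}
where the maximum is over joint laws of $B\sim\mu$ and a code tree $T$, and $Y^n\sim P_{T,B}$. We write $V_n(b)$ if $\mu$ is concentrated on $b$. Every policy in \eqref{eq:VN} is realized by a random code tree, and $I(T;Y^N)$ equals the DI \cite{TM}. Hence $V_N=V_N(P(s_0))$. For a law $Q$ on $\cY^n$, let
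\[
h_Q(b)=\max_tD(P_{t,b}\|Q).
\]

\begin{lemma}\label{lem:dual}
The following hold for every FSC.
\begin{enumerate}
\item If $P$ is the law of $Y^n$ under a control with $S_0\sim b$, then $D(P\|Q)\le h_Q(b)$.
\item If $b=\sum_j\lambda_jb^j$ is a mixture of beliefs, then
\begin{equation}
\sum_j\lambda_jh_Q(b^j)-H(\lambda)\le h_Q(b)\le\sum_j\lambda_jh_Q(b^j).\label{eq:mix}
\end{equation}
\item $V_n(\mu)\le\int h_Q\,d\mu$ for every $Q$. If $(B,T)$ attains \eqref{eq:Vmu} and $Q$ is its output law, then $D(P_{T,B}\|Q)=h_Q(B)$ almost surely, and so $V_n(\mu)=\int h_Q\,d\mu$.
\end{enumerate}
\end{lemma}
Both lemmas are proved in Appendix~\ref{app:prelim}.

\section{Main Results}
\label{sec:main}
The first theorem extends \eqref{eq:SSP} to all channels and all error probabilities.

\begin{theorem}[Capacity]\label{th:cap}
For every FSC, every $P(s_0)$ and every $\varepsilon\in[0,1)$,
\begin{equation}
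\Cap(\varepsilon)=\max_{\cF:\ p(\cF)\ge1-\varepsilon}\ \min_{E\in\cF}C(E).\label{eq:cap}
\end{equation}
More precisely, if $R>0$ is not one of the numbers $C(E)$ and $\cF_R=\{E:C(E)>R\}$, then
\begin{equation}
\lim_{n\to\infty}P_e^*(n,R)=1-p(\cF_R).\label{eq:err}
\end{equation}
\end{theorem}
A strongly connected FSC has one component, so \eqref{eq:SSP} holds with a strong converse. Without connectivity, \eqref{eq:SSP} may fail. Take two absorbing and equiprobable states, one giving a noiseless binary channel and the other always giving an erasure. Then $V_N/N\to\frac12\log2$, whereas $\Cap(\varepsilon)$ is $0$ for $\varepsilon<\frac12$ and $\log2$ otherwise.

The second theorem shows that the auxiliary alphabet need not grow with time.

\begin{theorem}[Finite Cardinality]\label{th:upper}
There is an absolute constant $c$ such that, for every FSC, every $P(s_0)$ and all $N,K\ge1$,
\begin{equation}
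0\le\frac1N\big(V_N-V_{N,K|\cA|}\big)\le c\,d\,K^{-2/d}.\label{eq:upperN}
\end{equation}
If the FSC is strongly connected, then $0\le\Cap-R_{K|\cA|}\le c\,d\,K^{-2/d}$.
\end{theorem}
No mixing or positivity is assumed, and the bound depends on neither the transition probabilities nor $|\cY|$. Applying it to each $W_E$ gives the following (a component with one state is memoryless and incurs no loss).

\begin{corollary}
For every FSC and every $\varepsilon\in[0,1)$, replacing each $C(E)$ in \eqref{eq:cap} by the DP value $R_{K|\cA|}$ of $W_E$ gives a lower bound within $c\,d\,K^{-2/d}$ of $\Cap(\varepsilon)$.
\end{corollary}

The third theorem shows that the exponent cannot be increased for any number of states.

\begin{theorem}[Optimality]\label{th:lower}
For every $d\ge1$ and $\gamma>0$, there are a strongly connected FSC with $d+1$ states and a constant $c'>0$ such that, for all $K\ge1$,
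\begin{equation}
R_K\le\limsup_{N\to\infty}\frac{V_{N,K}}N\le\Cap-c'K^{-2/d-\gamma}.
\end{equation}
\end{theorem}
In particular, the expression of \cite[Th.~2]{SSP} admits no finite cardinality bound, not even one that depends on the channel. Theorems~\ref{th:upper} and~\ref{th:lower} together give
\begin{equation}
\inf_W\ \liminf_{K\to\infty}\frac{-\log(\Cap-R_K)}{\log K}=\frac2{|\cS|-1},\label{eq:exponent}
\end{equation}
where the infimum is over strongly connected FSCs with state set $\cS$.

\begin{remark}
The cardinality $|\cU|$ plays a different role from the size of a $Q$-graph \cite{Qgraph}. A $Q$-graph quantizes the output history, whereas \eqref{eq:RK} retains that history in full and limits only the encoder's private memory. For a strongly connected unifilar FSC with a fixed initial state, $U_i=(X_i,S_{i-1})$ already attains the capacity \cite{Trapdoor}. The loss in Theorem~\ref{th:lower} therefore cannot occur for those channels.
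\end{remark}

\section{Capacity Computation with Finite Cardinality}
\label{sec:comp}
Given the past outputs, each value of the auxiliary RV determines a belief. To limit the cardinality, we merge beliefs before every channel use. The cost of a merge must be bounded independently of the remaining horizon.

\subsection{Merging Beliefs}
\begin{lemma}[Merging]\label{lem:merge}
There is an absolute constant $c$ with the following property. For all $n,K\ge1$ and every finitely supported $\mu$, there is an RV $Z\in[1:K]$, jointly distributed with $B\sim\mu$, such that the law $\nu$ of $\E[B|Z]$ satisfies
\[
V_n(\nu)\ge V_n(\mu)-c\,d\,K^{-2/d}.
\]
\end{lemma}
\begin{proof}
Let $\bar b=\E B$, and discard the coordinates with $\bar b_s=0$. By \eqref{eq:mix}, every $Q$ satisfies
\begin{equation}
h_Q(\bar b)\ge\sum_s\bar b_sh_Q(e_s)-\log|\cS|\ge\E h_Q(B)-\log|\cS|.\label{eq:bar}
\end{equation}
Fix $\delta\in(0,\frac12]$ and put $\alpha=\delta^3$. We construct $Z$ with at most $(d+1)(c_1/\delta)^d$ values and loss $O(d\delta^2)$, where all constants are absolute.

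\emph{Step 1: Leaving the boundary.} Let $B'=(1-\alpha)B+\alpha\bar b$, with law $\mu'$. Let $(B',T)$ attain $V_n(\mu')$, let $Q$ be its output law, and write $h=h_Q$. By Lemma~\ref{lem:dual} and \eqref{eq:bar},
\begin{equation}
V_n(\mu')=\E h(B')\ge(1-\alpha)\E h(B)+\alpha h(\bar b)-H_2(\alpha)\ge V_n(\mu)-\alpha\log|\cS|-H_2(\alpha).\label{eq:step1}
\end{equation}
Since $B'_s\ge\alpha\bar b_s>0$ and $h(B')<\infty$, \eqref{eq:mix} shows that each $h(e_s)$ is finite.

\emph{Step 2: Bounding the gradient.} Define the following functions of $(B',T)$:
\[
G_s=\sum_{y^n}P_{T,e_s}(y^n)\log\frac{P_{T,B'}(y^n)}{Q(y^n)},\qquad g_s=h(e_s)-G_s.
\]
For every belief $b$ on the retained coordinates, $\langle G,b\rangle=D(P_{T,b}\|Q)-D(P_{T,b}\|P_{T,B'})\le h(b)$, with equality at $b=B'$. In particular, $g_s\ge0$. Write $B'=B'_se_s+(1-B'_s)b$. Then \eqref{eq:mix} gives
\[
\langle G,B'\rangle=h(B')\ge B'_sh(e_s)+(1-B'_s)\langle G,b\rangle-H_2(B'_s),
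\]
and consequently
\begin{equation}
0\le g_s\le H_2(B'_s)/B'_s\le\log(e/B'_s).\label{eq:grad}
\end{equation}
This bound does not depend on $n$.

\emph{Step 3: The loss as a covariance.} Let $Z$ be any function of $(B',T)$, and put $\hat B=\E[B|Z]$ and $\hat B'=\E[B'|Z]$. Given $(B',T)$, draw $\hat Y^n\sim P_{T,\hat B}$. Then
\begin{align}
V_n(\mu')-V_n(\nu)&\stackrel{(a)}\le\E\langle G,B'\rangle-I(B',T;\hat Y^n)\nn\\
&\stackrel{(b)}\le\E\langle G,B'-\hat B\rangle\nn\\
&\stackrel{(c)}=\E\langle g,\hat B-B'\rangle\nn\\
&\stackrel{(d)}\le\E\langle g,\hat B'-B'\rangle+\alpha\log(e|\cS|/\alpha),\label{eq:step3}
\end{align}
where
\begin{enumerate}[label={(\alph*)}]
\item holds because $(\hat B,T)$ is admissible for $V_n(\nu)$ and $I(\hat B,T;\hat Y^n)=I(B',T;\hat Y^n)$;
\item is the variational bound $I(B',T;\hat Y^n)\ge\E\log[P_{T,B'}(\hat Y^n)/Q(\hat Y^n)]$ \cite{Blahut}, valid because $P(b',t)P_{t,b'}(y^n)/Q(y^n)$ is a conditional law of $(b',t)$ given $y^n$;
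\item uses $\E B'=\E\hat B=\bar b$;
\item uses $\hat B-\hat B'=\alpha(\hat B-\bar b)$ and $0\le g_s\le\log(e/(\alpha\bar b_s))$.
\end{enumerate}

\emph{Step 4: The partition.} Let $s^*$ index a largest coordinate of $B'$, and put $\tilde g_s=g_s-g_{s^*}$. By \eqref{eq:grad}, $|\tilde g_s|\le\log(e/B'_s)$. Since beliefs sum to one,
\begin{equation}
\langle g,\hat B'-B'\rangle=\sum_{s\ne s^*}\tilde g_s(\hat B'_s-B'_s).\label{eq:cov}
\end{equation}
The variable $Z$ records $s^*$ and one label for each $s\ne s^*$. If $B'_s\le\alpha$, the label is ``small''. Otherwise it consists of the integer $j\ge0$ with $2^{-j-1}<B'_s\le2^{-j}$ and the integer
\[
\big\lfloor(2^{j/2}B'_s-2^{-j/2}\tilde g_s)/\delta\big\rfloor.
\]
The number of possible labels is at most
\[
1+\sum_{0\le j\le3\log_2(1/\delta)}\big(2+2(j+3)2^{-j/2}/\delta\big)\le c_1/\delta.
\]

Condition on a value of $Z$ in which the label of $s$ is not small. Let $(x,u)$ be the difference of two conditionally independent copies of $(B'_s,\tilde g_s)$. Then
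\[
-xu\le\tfrac14(2^{j/2}x-2^{-j/2}u)^2\le\delta^2/4.
\]
The conditional mean of the $s$th term of \eqref{eq:cov} is $\frac12\E[-xu]$, so it is at most $\delta^2/8$. The event that the label of $s$ is small contributes at most
\[
2\min(\alpha,\bar b_s)\log\frac e{\alpha\bar b_s}\le2\alpha\log\frac e{\alpha^2}
\]
to the mean of \eqref{eq:cov}. Since $\alpha=\delta^3$, these estimates and \eqref{eq:step1}, \eqref{eq:step3} give $V_n(\mu)-V_n(\nu)=O(d\delta^2)$.

Finally, take $\delta=2c_1K^{-1/d}$, so that $(d+1)(c_1/\delta)^d\le K$. If this $\delta$ exceeds $\frac12$, take $Z$ constant instead. By \eqref{eq:bar}, with $Q$ optimal for $V_n(\bar b)$, the loss is then at most $\log|\cS|\le4d\delta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}
Take $\cU=[1:K]\times\cA$, $U_i=(Z_i,A_i)$ and $f((z,a),s)=a(s)$. Suppose that the policy has been defined up to time $i-1$, and condition throughout on $y^{i-1}$. Let $\mu_{i-1}$ be the law of $B=P(S_{i-1}\in\cdot\,|U_{i-1},y^{i-1})$, and put $n=N-i+1$.

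Draw $Z_i$ given $B$ as in Lemma~\ref{lem:merge}, and let $\nu$ be the law of $\hat B=\E[B|Z_i]$. Let $(\hat B,T)$ attain $V_n(\nu)$, and draw $A_i$ from the law of $T_1$ given $\hat B$. This defines a kernel $P(u_i|u_{i-1},y^{i-1})$. Under it, $S_{i-1}$ has law $\hat B$ given $U_i$. Hence $B^+=P(S_i\in\cdot\,|U_i,y^i)$ is the Bayes update of $\hat B$ by $(A_i,y_i)$.

In the pair attaining $V_n(\nu)$, the first output has the same joint law with $(\hat B,T_1)$ as $Y_i$ has with $(\hat B,A_i)$. Given that output, the later outputs depend on $(\hat B,T)$ only through $B^+$ and the remaining subtree, and these form an admissible pair for $V_{n-1}(\mu_i)$. The chain rule therefore gives
\begin{align*}
V_n(\mu_{i-1})-c\,d\,K^{-2/d}\le V_n(\nu)&\le I(\hat B,A_i;Y_i|y^{i-1})+\E[V_{n-1}(\mu_i)|y^{i-1}]\\
&\le I(U_i,U_{i-1};Y_i|y^{i-1})+\E[V_{n-1}(\mu_i)|y^{i-1}].
\end{align*}
Averaging and summing over $i$, with $V_0=0$, proves \eqref{eq:upperN}.

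The construction can start from any $\mu$. By Lemma~\ref{lem:dual}, with $Q$ optimal for $\mu$,
\[
V_N(\mu)\ge\min_sh_Q(e_s)-\log|\cS|\ge\min_sV_N(e_s)-\log|\cS|.
\]
Repeating the construction in consecutive blocks of length $N$ thus yields
\[
R_{K|\cA|}\ge\frac1N\Big(\min_sV_N(e_s)-\log|\cS|\Big)-c\,d\,K^{-2/d}.
\]
For a strongly connected FSC, let $N\to\infty$ and use \eqref{eq:SSP}. The bound $R_{K|\cA|}\le\Cap$ follows from $V_{N,K|\cA|}\le V_N$. \qed

\section{An Example and Proof of Theorem \ref{th:lower}}
\label{sec:example}
The channel below lets the encoder write digits into the belief without the decoder seeing them. At a random time it starts delivering the digits of a second input, and it pays a small extra rate when the two numbers match. The delivered digits should be nearly uniform. Hence the written number must be spread over a $d$-dimensional cube before any digit is delivered, and $K$ values cannot describe it to a precision better than order $K^{-1/d}$.

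\subsection{The Channel}
Put $\theta=1/(4d)$ and $L=64d$. Fix an integer $k$ with $2^{-k}\le\theta/8$ and $2/(d(k-3))\le\gamma$. Three further parameters will be chosen, in this order: a small $\kappa\in(0,\theta/8]$, a large $m$ and a small $\eta>0$. None of them depends on $K$.

Let $\cS=[0:d]$, and identify a belief with $(b_1,\dots,b_d)$. Let $J=[2\theta,2\theta+\kappa]$. Let $\cT$ be the set of the $2^k+2^{k+1}$ increasing affine maps that send $J$ onto one of its dyadic subintervals of generation $k$ or $k+1$. Define also
\[
\tau^\circ x=2\theta,\qquad\pi x=\theta+\tfrac4L(x-\theta).
\]
The maps in $\cT\cup\{\tau^\circ\}$ send $[0,1]$ into $[\frac74\theta,\frac94\theta]$, and $\pi$ sends it into $[\frac34\theta,\frac54\theta]$. A $d$-tuple $v$ of such maps acts on beliefs coordinatewise. The state \emph{moves by $v$} if the state $s$ is followed by a fresh draw from $v(e_s)$. This turns a belief $b$ into $vb$. Write $v^\circ=(\tau^\circ,\dots,\tau^\circ)$ and $b^\circ=2\theta\mathbf 1$, where $\mathbf 1$ is the all-ones vector.

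For a function of one variable, such as $\varphi=-H_2$, we write $\varphi(b)=\sum_{i=1}^d\varphi(b_i)$. Define
\[
\Psi(x)=2^{-k}\varphi(x)+\frac14\sum_{\tau\in\cT\cup\{\tau^\circ\}}\varphi(\tau x),\qquad
F(x)=\varphi(x)-\sum_{j\ge0}4^{-j}\Psi(\pi^jx).
\]
On $[\frac34\theta,\frac94\theta]$ we have $\frac4{9\theta}\le\varphi''\le\frac2\theta$. The squared slopes of the maps in $\cT$ sum to $\frac32 2^{-k}$. Hence the series in $F$ has second derivative between $0$ and $\frac4\theta2^{-k}\le\frac1{8\theta}$, and on this interval
\begin{equation}
\frac1{4\theta}\le F''\le\frac2\theta.\label{eq:F}
\end{equation}
In the same way, $|F'''|$ has a bound that does not depend on $\kappa$. Write $F'(J)=[g_0,g_0+g_1]$. For $v\in\cT^d\cup\{v^\circ\}$ and $w\in[0:L-1]^d$, define
\begin{align}
\psi(b)&=\tfrac32\theta-b_1,\qquad\chi(b)=\varphi(b)+m\sum_{j\ge1}4^{-j}\psi(\pi^jb),\nn\\
r_{v,w}(b)&=\Psi(b)-\tfrac14\chi(vb)+\big\langle b-\theta\mathbf 1,\ (1-\tfrac1L)g_0\mathbf 1+\tfrac1Lg_1w\big\rangle+m\psi(b)\one\{v=v^\circ\}.\label{eq:r}
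\end{align}

The channel input is a triple $(v,w,o)$, where $o$ lies in a finite cyclic group $\cG$. At each use, the channel draws one of three modes independently of the past and includes the mode in the output.
\begin{itemize}
\item \emph{Write} (probability $\frac14$): the state moves by $v$, and nothing else is output.
\item \emph{Read} (probability $\frac14$): the state moves by $(\pi,\dots,\pi)$, and $w$ is output.
\item \emph{Reset} (probability $\frac12$): the next state is a fresh draw from $b^\circ$. One of the tests below is selected, and its name is output together with $o+\mathsf N\in\cG$.
\end{itemize}
The tests are as follows. Here $s$ is the current state, the probabilities are unconditional, and the values of $\mathsf N$ in each test are embedded injectively in $\cG$.
\begin{enumerate}[label={(T\arabic*)}]
\item For each $i\in[1:d]$ and $\tau\in\cT\cup\{\tau^\circ\}$, a test has probability $\eta/4$. If $\tau=v_i$, then $\mathsf N=0$. Otherwise $\mathsf N$ is Bernoulli with parameter $\tau(\one\{s=i\})$.
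\item For each $i\in[1:d]$, a test has probability $\eta2^{-k}$ and $\mathsf N=(\one\{s=i\},\mathsf N')$. The law of $\mathsf N'$ depends on $(i,v,w,\one\{s=i\})$.
\item Two tests share the remaining probability equally, one with $\mathsf N=0$ and one with $\mathsf N=(v,w)$. For small $\eta$, each has probability at least $\frac18$.
\end{enumerate}
For a given belief and strategy, the \emph{test entropy} is $\sum_{\text{tests}}\Pr(\text{test})H(o+\mathsf N)$. Suppose that the strategy is constant, that is, it ignores the state. Then (T1) and the first entry in (T2) contribute $-\eta[\Psi(b)-\frac14\varphi(vb)]$, and the rest of $r_{v,w}$ is affine in $b$. The variables $\mathsf N'$ contribute $\eta2^{-k}\sum_i[b_iH_{i,1}+(1-b_i)H_{i,0}]$. For $\cG$ large enough, their entropies $H_{i,0},H_{i,1}$ can be any prescribed nonnegative functions of $(v,w)$. We choose them so that, for constant strategies,
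\begin{equation}
\text{test entropy}=\eta\,[c_0-r_{v,w}(b)],\label{eq:test}
\end{equation}
where $c_0$ is a constant. Neither $c_0$ nor $\cG$ depends on $\eta$.

Given any state, input and output, each next state has probability at least $\theta/2$. In particular, the channel is strongly connected.

\subsection{Reduction to a Control Problem}
A \emph{cycle} starts from the belief $b^\circ$ and ends with the next reset. Its mode histories are words $z$ over $\{1,2\}$, with $1$ for write and $2$ for read, and we call them \emph{nodes}. Node $z$ is reached with probability $4^{-|z|}$, its \emph{weight}. The strict descendants of $z$ have total weight $4^{-|z|}$.

A \emph{policy} on a cycle consists of an initial $U_0$ independent of the state, kernels $P(u_i|u_0^{i-1},y^{i-1})$ and inputs $f(U_i,S_{i-1})$. Its value is
\begin{equation}
\cI=\sum_z4^{-|z|}I\big(U_0^{|z|+1};Y_{|z|+1}\,\big|\,Y^{|z|},\text{ the first $|z|$ modes are }z\big).\label{eq:I}
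\end{equation}

A \emph{plan} is a random assignment of a pair $(v(z),w(z))$ to every node. It defines beliefs by $b(\emptyset)=b^\circ$, $b(z1)=v(z)b(z)$ and $b(z2)=\pi b(z)$. Let
\[
\rho(z)=d\log L-H\big(w(z)\,\big|\,w(z'):\ z'2\text{ is a prefix of }z\big)
\]
be the redundancy of $w(z)$ given the digits already delivered. The value of the plan is
\[
\cR=\sum_z4^{-|z|}\big[\eta\,\E\,r_{v(z),w(z)}(b(z))-\tfrac14\rho(z)\big].
\]
The root and the nodes ending in $1$ are \emph{base nodes}. A base node is \emph{legal} if $v(z)\ne v^\circ$, and any other node is legal if $v(z)=v^\circ$. A plan is legal if all of its nodes always are. In that case $b(z)\in J^d$ at every base node. Put
\[
\Phi(b,\xi)=\langle b-\theta\mathbf 1,\ g_0\mathbf 1+g_1\xi\rangle-F(b),\qquad\xi(z)=\sum_{j\ge0}L^{-j-1}w(z2^j)\in[0,1]^d.
\]

Every node is uniquely of the form $z2^j$ with $z$ a base node. In the sum of the rewards \eqref{eq:r}, assign the term $-\frac14\chi(v(z)b(z))$ to the base node $z1$. Then sum along each ray $z2^j$, using $4^{-j}(\pi^jb-\theta\mathbf 1)=L^{-j}(b-\theta\mathbf 1)$. Since $\psi(b(z))\le-\theta/4$ at base nodes and $\psi(b(z))\ge\theta/4$ elsewhere, we obtain
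\begin{equation}
\sum_z4^{-|z|}r_{v(z),w(z)}(b(z))=\chi(b^\circ)+\sum_{z\text{ base}}4^{-|z|}\Phi(b(z),\xi(z))-m\sum_{z\text{ illegal}}4^{-|z|}|\psi(b(z))|.\label{eq:tele}
\end{equation}

In a run of a policy, a node is \emph{faulty} if the strategy used there is nonconstant or the transmitted $v$ is illegal.

\begin{lemma}\label{lem:reduce}
For $m$ large enough and then $\eta$ small enough, there is a constant $\cI_0$ with the following properties.
\begin{enumerate}
\item Every plan is implemented by a policy with $\cI=\cI_0+\cR$.
\item Every policy can be coupled with a legal plan such that
\[
\cI\le\cI_0+\cR-\eta\sum_z4^{-|z|}\Pr(z\text{ is faulty}).
\]
Moreover, $b(z)=P(S_{|z|}\in\cdot\,|U_0^{|z|},Y^{|z|})$ whenever no strict ancestor of $z$ is faulty.
\end{enumerate}
\end{lemma}
Probabilities at a node are conditional on reaching it. The proof appears in Appendix~\ref{app:reduce}. Let $\cR^*$ be the supremum of $\cR$ over legal plans.

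\subsection{Near-Optimal Plans Spread the Belief}
For a law $\mu$ on $J^d$, define the value of a ray by
\begin{equation}
\Gamma(\mu)=\sup\Big\{\eta\,\E\Phi(B,\xi)-\sum_{j\ge0}4^{-j-1}\big[d\log L-H(w_j|w_0^{j-1})\big]\Big\}.\label{eq:Gamma}
\end{equation}
The supremum is over joint laws of $B\sim\mu$ and digits $w_0,w_1,\dots$, and $\xi=\sum_jL^{-j-1}w_j$.

\begin{lemma}\label{lem:ray}
For $\kappa$ small enough and then $\eta$ small enough, there are a constant $\Gamma_0$ and a law $\mu^*$ on $J^d$ with the following properties. The density $q$ of $\mu^*$ relative to the uniform law satisfies $|q-1|\le\frac1{4(k+1)}$, and $\Lambda(\mu)=\Gamma_0-\Gamma(\mu)$ satisfies
\begin{equation}
\frac\eta{16\theta}\Wa^2(\mu,\mu^*)\le\Lambda(\mu)\le\frac\eta\theta\Wa^2(\mu,\mu^*)\qquad\text{for all }\mu.\label{eq:two}
\end{equation}
\end{lemma}
The proof appears in Appendix~\ref{app:ray}. We now fix $\kappa$, $m$ and $\eta$ so that both lemmas hold. The law $\mu^*$ need not be uniform. The two slopes in $\cT$ make it possible to preserve it nevertheless.

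\begin{lemma}\label{lem:stat}
There is a joint law of $B\sim\mu^*$ and $v\in\cT^d$ such that $vB\sim\mu^*$.
\end{lemma}
\begin{proof}
Rescale $J^d$ to the unit cube. Let $\mathcal P$ be the operator that pushes densities forward under $x\mapsto2x\bmod1$. It fixes constants and does not increase the supremum norm. Put
\[
u=-\sum_{j=0}^{k-1}\mathcal P^j(q-1)-\tfrac12\mathcal P^k(q-1).
\]
Then $|u|\le\frac14\le q/2$ and $u-\mathcal Pu=\frac12(\mathcal P^k+\mathcal P^{k+1})q-q$. The functions $q_\pm(x)=\frac12q(x)\pm u(2^kx\bmod1)$ are nonnegative and sum to $q$. They satisfy
\[
\mathcal P^kq_-+\mathcal P^{k+1}q_+=\tfrac12(\mathcal P^k+\mathcal P^{k+1})q-u+\mathcal Pu=q.
\]
Draw $B'$ with density $q$. Put $B=2^kB'\bmod1$ with probability $q_-(B')/q(B')$, and $B=2^{k+1}B'\bmod1$ otherwise. Then $B$ has density $q$, and $B'=vB$ for an inverse branch $v\in\cT^d$.
\end{proof}

\begin{lemma}\label{lem:stable}
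Let $\sigma=4^{3-k}$. For every legal plan, the law $\mu_t$ of $b(1^t)$ satisfies
\[
\Lambda(\mu_t)\le\sigma^t\Lambda(\mu_0)+2\cdot4^t(\cR^*-\cR),\qquad t\ge0.
\]
\end{lemma}
\begin{proof}
Call the nodes $1^t2^j$, $t,j\ge0$, the \emph{trunk}. A path leaves the trunk at a node $1^t2^j1$ with $j\ge1$, where the belief of a legal plan is $b^\circ$. Replace the inputs on the trunk by new legal inputs that are independent of all inputs off the trunk. Off the trunk, the terms $\Phi$ in \eqref{eq:tele} are unchanged and the redundancies do not increase.

The terms $\Phi$ and $\rho$ on the old trunk contribute at most $\sum_j4^{-j}\Gamma(\mu_j)$ to $\cR$. If the new inputs $v(1^j)$ produce laws $\mu'_j$, the new digits can be chosen, ray by ray, to contribute arbitrarily close to $\sum_j4^{-j}\Gamma(\mu'_j)$. Hence
\begin{equation}
\cR^*-\cR\ge\sum_{j\ge0}4^{-j}\big[\Lambda(\mu_j)-\Lambda(\mu'_j)\big].\label{eq:swap}
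\end{equation}

Fix $t$ and keep the joint law of the first $t$ writes. Couple the resulting belief optimally with a point of law $\mu^*$. From then on, select each write from this second point by Lemma~\ref{lem:stat}, and apply it to both points. The second point keeps the law $\mu^*$, and each write multiplies the distance between the points by at most $2^{-k}$. By \eqref{eq:two}, $\Lambda(\mu'_{t+i})\le16\cdot4^{-ki}\Lambda(\mu_t)$ for $i\ge1$. Since $\Lambda\ge0$, \eqref{eq:swap} gives
\[
\Lambda(\mu_{t+1})\le\sigma\Lambda(\mu_t)+4^{t+1}(\cR^*-\cR).
\]
The claim follows by induction, because $k\ge5$ and so $\sigma<1$.
\end{proof}

\subsection{The Loss at Cardinality $K$}
Consider a policy on a cycle with $|\cU|=K$ and kernels $P(u_i|u_{i-1},y^{i-1})$. Let $\cI_K$ be the sum \eqref{eq:I} with $(U_{|z|},U_{|z|+1})$ in place of $U_0^{|z|+1}$, and put $\Delta=\cI_0+\cR^*-\cI_K$. For the legal plan supplied by Lemma~\ref{lem:reduce},
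\begin{equation}
\Delta\ge(\cI-\cI_K)+(\cR^*-\cR)+\eta\sum_z4^{-|z|}\Pr(z\text{ is faulty}),\label{eq:three}
\end{equation}
and all three terms are nonnegative.

Condition on the node $1^t$, which fixes $Y^t$. Let $B=P(S_t\in\cdot\,|U_0^t)$ and $\hat B=\E[B|U_t]$. Since $U_{t+1}$ depends on the past only through $U_t$, the state has law $B$ given $U_0^{t+1}$ and law $\hat B$ given $(U_t,U_{t+1})$. Under a known constant strategy, the $i$th test in (T2) reveals $\one\{S_t=i\}$. Pinsker's inequality gives
\[
4^t(\cI-\cI_K)\ge I(U_0^{t+1};Y_{t+1}|U_t,U_{t+1})\ge\eta2^{1-k}\,\E\big[|B-\hat B|^2\one\{1^t\text{ is not faulty}\}\big].
\]
If none of the nodes $\emptyset,1,\dots,1^t$ is faulty, then $B=b(1^t)$. By \eqref{eq:three}, the complementary event has probability at most $4^t\Delta/\eta$. As $|b(1^t)-\hat B|\le1$, it follows that
\begin{equation}
\E|b(1^t)-\hat B|^2\le(2^{k-1}+1)4^t\Delta/\eta.\label{eq:close}
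\end{equation}

The variable $\hat B$ takes at most $K$ values. Since $\mu^*$ has a bounded density, $K$ balls whose radius is a small multiple of $K^{-1/d}$ have $\mu^*$-mass at most $\frac12$. Hence the law of $\hat B$ is at $\Wa$-distance $\Omega(K^{-1/d})$ from $\mu^*$. On the other hand, \eqref{eq:close} bounds its distance from $\mu_t$, while Lemma~\ref{lem:stable} and \eqref{eq:two} bound $\Wa(\mu_t,\mu^*)$. By the triangle inequality, there is $c_2\in(0,1]$, depending only on the channel, such that
\[
c_2K^{-2/d}\le\sigma^t+4^t\Delta\qquad\text{for all }t\ge0.
\]
Take the least $t$ with $\sigma^t\le\frac12c_2K^{-2/d}$. Then $4^t\le4(2K^{2/d}/c_2)^{1/(k-3)}$. By the choice of $k$,
\begin{equation}
\Delta\ge2c'K^{-2/d-\gamma},\label{eq:Delta}
\end{equation}
where $c'>0$ depends only on the channel.

It remains to pass from cycles to rates. Let $P(s_0)=b^\circ$. Another initial law affects only the first cycle, which contributes $O(1)$. The expected number of cycles that start in $[1:N]$ is $(N+1)/2$. Implement independent copies of a legal plan in successive cycles. The cycle lengths are geometric and each use contributes at most $\log|\cY|$, so the DI is $\frac N2(\cI_0+\cR)+O(1)$. By \eqref{eq:SSP}, $\Cap\ge\frac12(\cI_0+\cR^*)$.

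Now take any policy in \eqref{eq:VNK}, and extend it arbitrarily beyond time $N$. Given the outputs up to a reset, the new state has law $b^\circ$ and is independent of the current auxiliary RV. Thus \eqref{eq:Delta} applies to every cycle, and
\[
V_{N,K}\le\tfrac{N+1}2\big(\cI_0+\cR^*-2c'K^{-2/d-\gamma}\big).
\]
Dividing by $N$ proves Theorem~\ref{th:lower}. \qed

\section{Proof of the Feedback Capacity}
\label{sec:cap}
We prove \eqref{eq:err}. Formula \eqref{eq:cap} then follows, because $P_e^*(n,R)$ is nondecreasing in $R$ and $p(\cF)$ is nondecreasing in $\cF$.

\subsection{Theorem \ref{th:cap} - Proof of Achievability}
The encoder steers the state into a good component, and a short hash lets the decoder find out where and when it arrived. Fix $\zeta>0$. Choose a control and a time $n_0$ such that a member of $\cF_R$ is reached by time $n_0$ with probability at least $p(\cF_R)-\zeta$. Fix an integer $\ell\ge(n_0+1)|\cS|/\zeta$.

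For each $s\in E\in\cF_R$, \eqref{eq:SSP} provides a code for $W_E$ with initial state $s$, length $n-n_0$, message set $[1:\lceil e^{nR}\rceil]\times[1:\ell]$ and average error $o(1)$. Draw independent uniform hashes $\phi(m)\in[1:\ell]$, one for each message. The encoder runs the control until it first reaches such a state $s$. If this happens by time $n_0$, it sends $(M,\phi(M))$ with the code for $s$.

For every $i\in[0:n_0]$ and every such $s$, the receiver applies the decoder for $s$ to $Y_{i+1}^{i+n-n_0}$. It keeps the resulting pairs that have the form $(m',\phi(m'))$, and it outputs $m'$ if this message is unique. The pair $(M,\phi(M))$ is uniform, so it is on the list with probability at least $p(\cF_R)-\zeta-o(1)$. Given $(M,Y^n)$, the hash of each $m'\ne M$ is uniform. A wrong message therefore survives with probability at most $(n_0+1)|\cS|/\ell\le\zeta$. Fixing a good $\phi$ gives
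\[
\limsup_nP_e^*(n,R)\le1-p(\cF_R)+2\zeta,
\]
and $\zeta$ is arbitrary. \qed

\subsection{Theorem \ref{th:cap} - Proof of Converse}
Choose $\zeta>0$ such that $R-3\zeta$ is positive and exceeds $C(E)$ for all $E\notin\cF_R$. For $s\in E\notin\cF_R$, let $Q_s$ be the output law attaining $V_k(e_s)$ for the channel $W_E$, and denote that maximum by $J_s$. For all other states, let $Q_s$ be arbitrary and $J_s=0$. By \eqref{eq:SSP}, we can fix $k$ so that
\[
J_s+\log(2|\cS|)+1\le k(R-2\zeta)\qquad\text{for all }s.
\]
Define $\tilde Q_s(y^k,s')=(Q_s(y^k)+|\cY|^{-k})/(2|\cS|)$.

Consider any control on $k$ uses, started at a state $s$ that lies in no member of $\cF_R$. Let $P$ be the law of $(Y^k,S_k)$, and let $\beta$ be the probability that some use is not internal. Split the law of $Y^k$ as $P_0+P_1$, where $P_1$ is the part, of mass $\beta$, on which this happens.

If $s$ lies in no component, then $P_0=0$. If $s\in E$, replace the non-internal inputs by internal ones. This gives a control for $W_E$ whose output law $P'$ satisfies $P'\ge P_0$, and $D(P'\|Q_s)\le J_s$ by Lemma~\ref{lem:dual}. Therefore,
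\begin{align}
D(P\|\tilde Q_s)&\stackrel{(a)}\le\log(2|\cS|)+\sum_{y^k}P_0\log\frac{P_0}{Q_s}+\sum_{y^k}P_1\log\frac{P_1}{|\cY|^{-k}}\nn\\
&\stackrel{(b)}\le\log(2|\cS|)+J_s+1+\beta k\log|\cY|\nn\\
&\le k(R-2\zeta)+\beta k\log|\cY|,\label{eq:block}
\end{align}
where
\begin{enumerate}[label={(\alph*)}]
\item uses $H(S_k|Y^k)\ge0$ and the log-sum inequality;
\item holds because the first sum is either zero or at most $\sum P'\log^+(P'/Q_s)\le D(P'\|Q_s)+1/e$.
\end{enumerate}

Take any code, pad its length to a multiple of $k$, and divide it into blocks. Let $O_0=S_0$, and let $O_j$ consist of the outputs and the final state of block $j$. Put
\[
\imath=\sum_{j\ge1}\imath_j,\qquad\imath_j=\log\frac{P(O_j|M,O_0^{j-1})}{\tilde Q_{S_{(j-1)k}}(O_j)}.
\]
Given $(M,O_0^{j-1})$, the encoder acts in block $j$ as a control started at $S_{(j-1)k}$, with the unrevealed past serving as its randomization. Let $\beta_j$ be the conditional probability of a non-internal use in this block. By Lemma~\ref{lem:internal}, $\E\sum_j\beta_j=O(1)$.

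On the event that no member of $\cF_R$ is visited, \eqref{eq:block} gives
\[
\sum_j\E[\imath_j|M,O_0^{j-1}]\le(n+k)(R-2\zeta)+k\log|\cY|\sum_j\beta_j.
\]
The blocks have a fixed finite alphabet and $\tilde Q_s$ is bounded away from zero, so the $\imath_j$ have uniformly bounded conditional second moments. The martingale $\sum_j(\imath_j-\E[\imath_j|M,O_0^{j-1}])$ thus has variance $O(n)$. The Markov and Chebyshev inequalities give
\[
\Pr\big(\imath>n(R-\zeta)\big)\le p(\cF_R)+o(1).
\]
Finally, $P(s_0)\prod_j\tilde Q_{s_{(j-1)k}}(o_j)$ is a probability law that does not depend on the message, and the decoding sets are disjoint. Hence
\[
\Pr\big(\hat M=M,\ \imath\le n(R-\zeta)\big)\le e^{n(R-\zeta)}e^{-nR}.
\]
Adding the last two bounds yields $\Pr(\hat M=M)\le p(\cF_R)+o(1)$, uniformly over codes. \qed

\section{Conclusions}
\label{sec:conc}
With feedback and causal state knowledge at the encoder, the $\varepsilon$-capacity of any FSC is determined by the capacities of its components and the probabilities of reaching them. These capacities remain multi-letter quantities. They are approached by DPs with finite auxiliary alphabets, with worst-case exponent exactly $2/(|\cS|-1)$, and they need not be attained at any finite cardinality. The input and output alphabets in our example grow as $\gamma$ decreases, and we have not determined whether a single channel attains the infimum in \eqref{eq:exponent}.

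\appendices
\section{Proofs of Lemmas \ref{lem:internal} and \ref{lem:dual}}
\label{app:prelim}
\begin{proof}[Proof of Lemma \ref{lem:internal}]
Write $W(s'|x,s)$ for the state transition law. Suppose that $\lambda(s,x)\ge0$ satisfies $\sum_x\lambda(s',x)=\sum_{s,x}\lambda(s,x)W(s'|x,s)$ for all $s'$. Its state marginal is then stationary under the control $\lambda(x|s)$, so its support is a union of closed communicating classes. Each class is an end component, and the inputs used keep the state inside it. Hence $\lambda$ vanishes on non-internal pairs. By Farkas' lemma, there is $\omega:\cS\to\mathbb R$ with
\[
\omega(s)-\sum_{s'}W(s'|x,s)\omega(s')\ge\one\{(s,x)\text{ is not internal}\}\qquad\text{for all }s,x.
\]
Taking expectations and telescoping bounds the expected number of non-internal uses by $\max\omega-\min\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
1) Maximizing the mean of a function of $Y^n$ over controls is a finite-horizon DP with state $(y^i,s_i)$. Backward induction gives an optimal deterministic rule based on this state, which is a code tree. By separation, $P$ lies in the convex hull of the laws $P_{t,b}$. The claim follows from the convexity of $D(\cdot\|Q)$.

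2) The upper bound is convexity. For the lower bound, a control that sees $S_0=s$ can draw $j$ with probability $\lambda_jb^j_s/b_s$ and then follow a tree $t^j$ attaining $h_Q(b^j)$. Its output law is $P=\sum_j\lambda_jP_{t^j,b^j}$. The difference $\sum_j\lambda_jD(P_{t^j,b^j}\|Q)-D(P\|Q)$ is the mutual information between $j$ and $Y^n$, which is at most $H(\lambda)$. If the sum is infinite, so is $D(P\|Q)$. Now apply 1).

3) We have $I(B,T;Y^n)\le\E D(P_{T,B}\|Q)\le\E h_Q(B)$ for every $Q$. The second assertion is the Kuhn--Tucker condition: moving mass from $(b,t)$ to $(b,t')$ changes the mutual information at the rate $D(P_{t',b}\|Q)-D(P_{t,b}\|Q)$.
\end{proof}

\section{Proof of Lemma \ref{lem:reduce}}
\label{app:reduce}
The mode and the test are independent of the past. Hence the mutual information at a node is $\frac14$ times the information in $w$, plus the probability-weighted information in the test outputs. The nodes have total weight $2$. Put
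\[
\cI_0=2\big(\tfrac14d\log L+\tfrac12\log|\cG|-\eta c_0\big).
\]

1) Use constant strategies and $U_i=(v,w,o)$. Draw $(v,w)$ from the conditional law of the plan given the earlier pairs on the current path, and draw $o$ independently and uniformly. The information in $w$ is $d\log L-\rho(z)$, and every test output is uniform given the past outputs. By \eqref{eq:test}, $\cI=\cI_0+\cR$.

2) Run the policy and the channel along every branch of the tree, with fresh randomness at each node. The transmitted pairs form a plan, with value $\cR'$ and beliefs $b'(z)$. The information at $z$ is at most
\[
\tfrac14[d\log L-\rho(z)]+\tfrac12\log|\cG|-\E[\text{test entropy at }z],
\]
where the test entropy is computed from the belief given the auxiliary and output histories. If all earlier strategies are constant, the outputs have revealed nothing about the state, and this belief is $b'(z)$. If the current strategy is also constant, the test entropy equals $\eta[c_0-r_{v(z),w(z)}(b'(z))]$. Call this quantity the nominal value. It always lies in $[0,\eta c_3]$, where $c_3$ does not depend on $\eta$.

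If the strategy at $z$ is nonconstant, one of the two outputs in (T3) is a nonconstant function of the state. Every state has conditional probability at least $\theta/2$, so the test entropy exceeds its nominal value by at least $\frac18H_2(\theta/2)-\eta c_3$. At each strict descendant of $z$, it falls short of the nominal value by at most $\eta c_3$. These descendants have total weight $4^{-|z|}$. If $\eta(2c_3+1)\le\frac18H_2(\theta/2)$, we conclude that
\[
\cI\le\cI_0+\cR'-\eta\sum_z4^{-|z|}\Pr(\text{the strategy at $z$ is nonconstant}).
\]

Next, replace each illegal $v(z)$ by a fixed legal choice and keep all digits. This gives a legal plan, of value $\cR$, with the same redundancies. A belief changes only at strict descendants of illegal nodes. Let $c_4$ bound $|\Phi|$ on $[\frac34\theta,\frac94\theta]^d\times[0,1]^d$, and note that $c_4$ does not depend on $m$. By \eqref{eq:tele},
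\[
\cR'\le\cR-\eta\,(m\theta/4-2c_4)\sum_z4^{-|z|}\Pr(z\text{ is illegal}).
\]
Taking $m\ge4(2c_4+1)/\theta$ proves the inequality. If $z$ has no faulty strict ancestor, then $b(z)=b'(z)$, which is the true belief. \qed

\section{Proof of Lemma \ref{lem:ray}}
\label{app:ray}
Define $b^*:[0,1]^d\to J^d$ by $F'(b^*_i(\xi))=g_0+g_1\xi_i$. By \eqref{eq:F}, this is a bijection with Lipschitz constant at most $8\kappa\le1$. The function $G(\xi)=\Phi(b^*(\xi),\xi)$ is Lipschitz, and Taylor's theorem gives
\begin{equation}
\frac1{8\theta}|b-b^*(\xi)|^2\le G(\xi)-\Phi(b,\xi)\le\frac1\theta|b-b^*(\xi)|^2,\qquad b\in J^d.\label{eq:breg}
\end{equation}

\subsubsection{The optimal law of the digits}
A string $w_0^{j-1}$ confines $\xi$ to a cube of side $L^{-j}$. There is a function $\Upsilon$ on finite strings that lies between the minimum and the maximum of $\eta G$ on the corresponding cube and satisfies
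\[
\Upsilon(w_0^{j-1})=4^{-j-1}\log\Big(L^{-d}\sum_{w_j}\exp\big(4^{j+1}\Upsilon(w_0^j)\big)\Big).
\]
Indeed, start this recursion at a finite depth from the minima of $\eta G$, and take the monotone limit as the depth grows. Put $\Gamma_0=\Upsilon(\emptyset)$ and
\[
Q(w_j|w_0^{j-1})=L^{-d}\exp\big(4^{j+1}[\Upsilon(w_0^j)-\Upsilon(w_0^{j-1})]\big).
\]
The exponents are $O(\eta(4/L)^j)$. Hence, under $Q$, the variable $\xi$ has a law $\nu^*$ with density $e^{O(\eta)}$. Let $\mu^*$ be the image of $\nu^*$ under $b^*$. Its density is that of $\nu^*$ times $\prod_iF''(b_i)/g_1$. On $J$, the function $F''$ varies by a factor $1+O(\kappa)$. Choosing $\kappa$ and then $\eta$ small gives the required bound on $q$.

By telescoping, $\sum_j4^{-j-1}\log(L^dQ(w_j|w_0^{j-1}))=\eta G(\xi)-\Gamma_0$. For an arbitrary law of the digits, let $D_j$ be the mean relative entropy of the law of $w_j$ given $w_0^{j-1}$ with respect to $Q(\cdot|w_0^{j-1})$. Substitution in \eqref{eq:Gamma} gives
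\begin{equation}
\Lambda(\mu)=\inf\Big\{\eta\,\E[G(\xi)-\Phi(B,\xi)]+\sum_j4^{-j-1}D_j\Big\}.\label{eq:Lambda}
\end{equation}
Draw the digits from $Q$ and couple $B$ optimally with $b^*(\xi)$. By \eqref{eq:breg}, this proves the upper bound in \eqref{eq:two}.

\subsubsection{The lower bound}
We use the following transportation inequality. There is $c_5=c_5(d)$ such that
\begin{equation}
\Wa^2(P,P')\le c_5D(P\|P')\label{eq:T2}
\end{equation}
for all $P$, whenever $P'$ is a law on $[0,1]^d$ with density in $[\frac12,2]$. For the uniform law, which is a Lipschitz image of the Gaussian law, this follows from Talagrand's inequality \cite{Talagrand}. The general case follows from its stability under bounded changes of density \cite{GRS}.

Let $\nu$ be the law of $\xi$ under an arbitrary law of the digits. Let $\nu_j$ be its law when the first $j$ digits are drawn from that law and the rest from $Q$. Then $\nu_0=\nu^*$ and $\Wa(\nu_j,\nu)\to0$. Condition $\nu_j$ and $\nu_{j+1}$ on their first $j$ digits, which have the same law. The first becomes the normalized restriction of $\nu^*$ to a cube of side $L^{-j}$, and the mean relative entropy of the second with respect to it is $D_j$. For small $\eta$, \eqref{eq:T2} applies after rescaling and gives $\Wa^2(\nu_{j+1},\nu_j)\le c_5L^{-2j}D_j$. The triangle and Cauchy--Schwarz inequalities yield
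\[
\Wa^2(\nu,\nu^*)\le c_5\Big(\sum_j4^{j+1}L^{-2j}\Big)\sum_j4^{-j-1}D_j\le5c_5\sum_j4^{-j-1}D_j.
\]
Since $b^*$ is $1$-Lipschitz, \eqref{eq:breg} now gives
\begin{align*}
\Wa^2(\mu,\mu^*)&\le2\,\E|B-b^*(\xi)|^2+2\,\Wa^2(\nu,\nu^*)\\
&\le16\theta\,\E[G(\xi)-\Phi(B,\xi)]+10c_5\sum_j4^{-j-1}D_j.
\end{align*}
If $10c_5\eta\le16\theta$, comparison with \eqref{eq:Lambda} proves the lower bound in \eqref{eq:two}. \qed

\begin{thebibliography}{99}
\bibitem{Shannon} C. E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Dev.}, vol.~2, pp.~289--293, 1958.
\bibitem{SSP} E. Shemuel, O. Sabag, and H. H. Permuter, ``Finite-state channels with feedback and state known at the encoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, pp.~1610--1628, 2024. Numbering follows arXiv:2212.12886.
\bibitem{Trapdoor} H. Permuter, P. Cuff, B. Van Roy, and T. Weissman, ``Capacity of the trapdoor channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
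\bibitem{NOST} E. Shemuel, O. Sabag, and H. Permuter, ``The feedback capacity of noisy output is the state (NOST) channels,'' arXiv:2107.07164, 2021.
\bibitem{GHW} A. Gorle, M. Ho, and T. Weissman, ``Feedback can increase capacity of a DMC with one-step state lookahead at the encoder,'' arXiv:2612.32614, 2026.
\bibitem{BEHC} E. Shemuel, O. Sabag, and H. H. Permuter, ``Capacity of the binary energy harvesting channel,'' arXiv:2502.07566, 2025.
\bibitem{KT} A. Kartowsky and I. Tal, ``Greedy-merge degrading has optimal power-law,'' arXiv:1701.02119, 2017.
\bibitem{Tal} I. Tal, ``On the construction of polar codes for channels with moderate input alphabet sizes,'' arXiv:1506.08370, 2015.
\bibitem{KES} E. Kutay, A. Eryilmaz, and N. Shroff, ``Finite-memory control of POMDPs: Fundamental limits and efficient design,'' arXiv:2611.03414, 2026.
\bibitem{TM} S. Tatikonda and S. Mitter, ``The capacity of channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
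\bibitem{Duality} B. Huleihel, O. Sabag, Z. Aharoni, and H. H. Permuter, ``The duality upper bound for finite-state channels with feedback,'' arXiv:2401.05102, 2024.
\bibitem{Minty} G. J. Minty, ``Monotone (nonlinear) operators in Hilbert space,'' \emph{Duke Math. J.}, vol.~29, 1962.
\bibitem{deAlfaro} L. de Alfaro, ``Formal verification of probabilistic systems,'' Ph.D. dissertation, Stanford University, 1997.
\bibitem{Han} T. S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.
\bibitem{Qgraph} O. Sabag, H. H. Permuter, and H. D. Pfister, ``A single-letter upper bound on the feedback capacity of unifilar finite-state channels,'' arXiv:1604.01878, 2016.
\bibitem{Blahut} R. E. Blahut, ``Computation of channel capacity and rate-distortion functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, 1972.
\bibitem{Talagrand} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, 1996.
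\bibitem{GRS} N. Gozlan, C. Roberto, and P.-M. Samson, ``A new characterization of Talagrand's transport-entropy inequalities and applications,'' \emph{Ann. Probab.}, vol.~39, pp.~857--880, 2011.
\end{thebibliography}
\end{document}
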